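\documentclass[prl,a4paper]{revtex4}

\usepackage{amsmath,amssymb}

\begin{document}
\title{Azimuthal test for the Pomeron without a model of gap survival}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In Pomeron models of hard double diffraction, a small gap survival probability forces an azimuthal correlation between the tagged protons. We find the exact range of this correlation when the soft rescattering amplitude is constrained by two measurable numbers only. For Tevatron and LHC reference values, closed-form bounds separate this range from that of a wide class of soft color interaction models.
\end{abstract}

\maketitle

{\bf 1. Introduction}
Hard diffraction at hadron colliders is several times rarer than factorization and the HERA data would suggest \cite{cdf}. The origin of this suppression bears on the nature of the Pomeron. In one class of models, Pomeron exchange \cite{is} is corrected in the amplitude by soft rescattering \cite{bj,kmr00}. In a second class, of which the soft color interaction (SCI) model \cite{sci} is the prototype, a probabilistic rule decides which events keep their rapidity gaps.

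Kup\v{c}o, Peschanski and Royon \cite{kpr} proposed to separate the two classes with the azimuthal angle $\Delta\Phi$ between the two tagged particles. Their simulation gave a flat distribution for SCI and a strongly varying one for two survival models. Khoze, Martin and Ryskin \cite{kmr02} had already found, with Gaussian and two-channel amplitudes, a falling distribution at small transverse momenta and dips at larger ones. Later work computed the pattern from the elastic amplitude \cite{fhsw} and from newer multichannel fits \cite{hkr}, and CMS and TOTEM observed an azimuthal minimum in soft pion pair production \cite{cms}. To our knowledge, all these predictions start from a specified soft amplitude. They leave open whether another amplitude could give the same suppression with little correlation, and whether a modified SCI model could imitate the Pomeron.

In this paper we address both questions. We prove that the distribution cannot fall with $\Delta\Phi$ in a wide class of probabilistic models. For the Pomeron amplitude of Ref.~\cite{kpr}, with any proton vertex and any complex soft amplitude, we determine the exact range of the ratio of cross sections at two angles. The only constraints are upper limits on the survival probability and on one soft cross section. For exponential vertices, pure absorption and the reference values of Section 2, the opposite/same ratio at $|t|=0.125$~GeV$^2$ obeys
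\[
R\ge 1\ \ \mbox{(probabilistic)},\qquad
R\le 0.66\ \ \mbox{(Pomeron, Tevatron)},\qquad
R\le 0.49\ \ \mbox{(Pomeron, LHC)} .
\]
At somewhat smaller $|t|$ the classes remain separated for an arbitrary phase. Our tool is the Lagrange multiplier method, long used to bound elastic amplitudes \cite{mm}. All our numbers follow from the displayed formulas, without simulation.

\vspace{0.5cm}

{\bf 2. Theoretical framework}
Let $W({\bf p}_1,{\bf p}_2)$ be the cross section differential in the transverse momenta of the tagged particles, at fixed longitudinal momenta, with $t_j=-p_j^2$ and $0\le\Delta\Phi\le\pi$. We call both particles protons.

By a Pomeron model we mean, as in Refs.~\cite{kpr,kmr02}, that $W\propto|{\cal A}|^2$ with
\begin{equation}
{\cal A}({\bf p}_1,{\bf p}_2)={\cal A}^h({\bf p}_1,{\bf p}_2)
-\int\!\frac{d^2{\bf k}}{(2\pi)^2}\,\hat T(k)\,
{\cal A}^h({\bf p}_1-{\bf k},{\bf p}_2+{\bf k}),
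\qquad {\cal A}^h=f_1(p_1)f_2(p_2).
\label{amp}
\end{equation}
The vertices $f_j$ are real, continuous, bounded and integrable. The soft amplitude $\hat T$ is the Fourier transform of a profile $T(b)$, which we leave as an arbitrary complex function of $b=|{\bf b}|$.

In impact parameter space, Eq.~(\ref{amp}) multiplies $\tilde f_1({\bf b}_1)\tilde f_2({\bf b}_2)$ by $1-T(|{\bf b}_1-{\bf b}_2|)$. Let $w(b)$ be the normalized distribution of ${\bf b}_1-{\bf b}_2$ with weight $|\tilde f_1\tilde f_2|^2$. We call $T$ {\it admissible} if
\begin{equation}
\int d^2{\bf b}\,|T|^2\le\sigma ,\qquad
\int d^2{\bf b}\;w\,|1-T|^2\le\epsilon<1 .
\label{adm}
\end{equation}
We call it {\it absorptive} if, in addition, it is real and $T\le1$, as in eikonal models with real opacities. No shape, smoothness or monotonicity is assumed.

Both limits can be taken from experiment. By Parseval's theorem the second integral is the survival probability, i.e. the ratio of the integrated cross section to its factorized value. With elastic rescattering alone, the first integral is $\sigma_{el}$.

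Excited intermediate states \cite{gw} with vertices $v_nf_j$, where $v_0=1$, give $T=\sum v_nv_mT_{nm}$. This covers the two-channel model of Refs.~\cite{kmr00,kmr02}. The integral of $|T_{nm}|^2$ is the soft cross section for the final state $(n,m)$, so the Cauchy--Schwarz inequality allows us to take
\begin{equation}
\sqrt\sigma=\sqrt{\sigma_{el}}+\sqrt{(2\omega+\omega^2)\,\sigma_{diss}}\ ,
\qquad \omega=\sum_{n\neq0}|v_n|^2 ,
\label{sig}
\end{equation}
for any number of channels. Here $\sigma_{diss}$ is the total low-mass dissociation cross section, and $\omega$ is the ratio of dissociated to intact protons in diffraction at HERA.

For numbers we use $f_j=e^{-Bp_j^2/2}$ with $B=6$~GeV$^{-2}$, and $\omega=0.23$ \cite{h1}. We take $\sigma_{diss}=4$~mb, and $\sigma_{el}=19.7$~mb at the Tevatron and $31.0$~mb at the LHC \cite{el}. Eq.~(\ref{sig}) then gives $34.5$ and $49.0$~mb. Rounding up $\eta\equiv\sigma/4\pi B$, and choosing survival probabilities of the size expected in Ref.~\cite{kmr00}, we adopt
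\begin{equation}
(\eta,\epsilon)=(1.2,\ 0.10)\ \ \mbox{(Tevatron)},\qquad
(\eta,\epsilon)=(1.7,\ 0.04)\ \ \mbox{(LHC)} .
\label{ref}
\end{equation}
These are reference values, which an experiment should replace by its own limits. In particular, $\sigma_{diss}$ is poorly known \cite{low} and $\omega$ refers to masses below 1.6~GeV. We therefore also consider $\eta=1.5$ and $2.0$, which more than double the product $(2\omega+\omega^2)\sigma_{diss}$.

\vspace{0.5cm}

{\bf 3. $\Delta\Phi$ dependence in probabilistic models}

Let $\chi$ stand for the variables which decide whether an event is diffractive, such as the partonic state, the impact parameter and the color reconnections. We consider models of the form
\[
W=\int d\mu(\chi)\,U_\chi({\bf p}_1)\,V_\chi({\bf p}_2),\qquad U_\chi,V_\chi\ge0 .
\]
The positive weight $\mu$ contains the gap probability and is arbitrary, apart from overall rotation invariance. Any distribution can be written in this form, so a physical hypothesis is needed. Either of the following is enough.

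(a) {\it Opposite recoils.} For each $\chi$ there is an axis ${\bf n}$ such that, at fixed $p_1$ and $p_2$, $U_\chi$ is a non-increasing function of the angle between ${\bf p}_1$ and ${\bf n}$, and $V_\chi$ of the angle between ${\bf p}_2$ and $-{\bf n}$.

(b) {\it Arbitrary recoils with the HERA slope.} $U_\chi=e^{-B|{\bf p}_1-{\bf k}_1|^2}$ and $V_\chi=e^{-B|{\bf p}_2-{\bf k}_2|^2}$, with any kicks ${\bf k}_{1,2}(\chi)$.

Class (a) contains the flat distribution obtained for SCI in Ref.~\cite{kpr}. It contains any factorized flux followed by a gap veto \cite{rs} which ignores the proton azimuths. It also allows any exchange of momentum between two remnants whose intrinsic spectra are isotropic and decreasing. Class (b) allows the protons to recoil together against the central system.

{\it Result 1. In class (a), $W$ is non-decreasing in $\Delta\Phi$ at all $p_1,p_2$. In class (b), the average of $We^{B(p_1^2+p_2^2)}$ over the direction of ${\bf p}_1-{\bf p}_2$, at fixed ${\bf p}_1+{\bf p}_2$, is non-decreasing in $|{\bf p}_1-{\bf p}_2|$.}

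For (a) we use the standard argument for convolutions of symmetric unimodal functions. As functions of the azimuth, $U_\chi$ and $V_\chi$ are positive superpositions of characteristic functions of arcs centered on ${\bf n}$ and $-{\bf n}$. After averaging over a common rotation of ${\bf p}_1$ and ${\bf p}_2$, each term is the overlap of two arcs with centers $\pi-\Delta\Phi$ apart. This overlap cannot decrease as the centers approach.

For (b), the average is a positive superposition of the non-decreasing functions $I_0(B|{\bf p}_1-{\bf p}_2||{\bf k}_1-{\bf k}_2|)$, where $I_n$ denotes the modified Bessel function.

\vspace{0.5cm}

{\bf 4. $\Delta\Phi$ dependence in Pomeron models}

We start with general vertices. For a configuration $P=({\bf p}_1,{\bf p}_2)$, let $\phi_P(b)$ be the function whose Fourier transform is the average of ${\cal A}^h({\bf p}_1-{\bf k},{\bf p}_2+{\bf k})$ over the direction of ${\bf k}$. Then ${\cal A}(P)={\cal A}^h(P)-\int d^2{\bf b}\,\phi_PT$. For $\lambda\ge0$, let ${\cal A}_\lambda$ be the amplitude (\ref{amp}) computed with the profile $T_\lambda=\lambda w/(1+\lambda w)$.

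{\it Result 2. Suppose that admissible profiles exist, and let $\gamma$ be a complex number. One of them gives ${\cal A}(P)=\gamma{\cal A}(P')$ if and only if, for every $\lambda\ge0$,}
\begin{equation}
\big|{\cal A}_\lambda(P)-\gamma{\cal A}_\lambda(P')\big|^2\le
\Big(\sigma+\lambda\epsilon-\int d^2{\bf b}\,T_\lambda\Big)
\int d^2{\bf b}\,\frac{|\phi_P-\gamma\phi_{P'}|^2}{1+\lambda w}\ .
\label{exact}
\end{equation}

The soft amplitude no longer appears. Each $\lambda$ gives a quadratic inequality for $\gamma$. Together they give the best limits on $R=W(P)/W(P')=|\gamma|^2$ which can be deduced from (\ref{adm}).

To prove this, set $q_1=\int|T|^2-\sigma$ and $q_2=\int w|1-T|^2-\epsilon$. Let $H$ be the closed affine set of square integrable profiles with ${\cal A}(P)=\gamma{\cal A}(P')$. We may assume $\phi_P\ne\gamma\phi_{P'}$, since otherwise both statements reduce to ${\cal A}^h(P)=\gamma{\cal A}^h(P')$. At each $b$,
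\[
|T|^2+\lambda w|1-T|^2=(1+\lambda w)|T-T_\lambda|^2+T_\lambda ,
\]
while $H$ is defined by $\int(\phi_P-\gamma\phi_{P'})(T-T_\lambda)={\cal A}_\lambda(P)-\gamma{\cal A}_\lambda(P')$. The Cauchy--Schwarz inequality with weight $1+\lambda w$, whose equality case is attained, shows that (\ref{exact}) is equivalent to $\min_H(q_1+\lambda q_2)\le0$. The condition is thus necessary.

Conversely, suppose that $H$ contains no admissible profile. The functional $\max(q_1,q_2)$ is convex and continuous, and tends to infinity with $\int|T|^2$. It therefore attains its minimum $m$ on $H$, and $m>0$. The points $(a_1,a_2)$ with $a_j\ge q_j(T)$ for some $T\in H$ form a convex set which misses the quadrant $a_1,a_2<m$. A separating line gives $\theta\in[0,1]$ such that $(1-\theta)q_1+\theta q_2\ge m$ on $H$. If $\theta=1$ we lower it slightly, and since $q_1\ge-\sigma$ the inequality survives with $m/2$ in place of $m$. Then (\ref{exact}) fails for $\lambda=\theta/(1-\theta)$, which completes the proof.

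We now derive closed forms for exponential vertices. Put
\begin{equation}
z=\frac B4\,|{\bf p}_1-{\bf p}_2|^2=\frac B4\,(p_1^2+p_2^2-2p_1p_2\cos\Delta\Phi),
\label{z}
\end{equation}
which increases with $\Delta\Phi$, and let $y=Bk^2$ and $\tau(y)=\hat T(k)/4\pi B$. The angular integration in (\ref{amp}) gives ${\cal A}={\cal A}^hF(z)$, with
\begin{equation}
F(z)=1-\langle\kappa_z,\tau\rangle ,\qquad \kappa_z(y)=e^{-y}I_0(2\sqrt{yz}),
\label{F}
\end{equation}
where the scalar product is that of $L^2(0,\infty)$. Since $|{\cal A}^h|^2=e^{-2z}e^{-B|{\bf p}_1+{\bf p}_2|^2/2}$, the constraints (\ref{adm}) become $\|\tau\|^2\le\eta$ and $\int_0^\infty dz\,2e^{-2z}|F|^2\le\epsilon$.

The integrals we need follow from Weber's formula
\[
\int_0^\infty dy\,e^{-ay}I_0(2\sqrt{yz})\,I_0(2\sqrt{yz'})=\frac1a\,e^{(z+z')/a}\,I_0\big(2\sqrt{zz'}/a\big)
\]
and its derivatives. The functions $1$ and $2z-1$ are orthonormal for the weight $2e^{-2z}$. Projecting $F$ on them, Bessel's inequality gives
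\begin{equation}
|1-\langle u_0,\tau\rangle|^2+|\langle u_1,\tau\rangle|^2\le\epsilon ,
\qquad u_0=e^{-y/2},\quad u_1=\tfrac12\,y\,e^{-y/2}.
\label{bessel}
\end{equation}
The function $u_0$ has unit norm, and we denote by $\perp$ the component orthogonal to it. We define
\begin{equation}
\begin{gathered}
g(z)=\langle u_0,\kappa_z\rangle=\tfrac23\,e^{2z/3},\qquad
G(z,z')=\langle\kappa_z,\kappa_{z'}\rangle=\tfrac12\,e^{(z+z')/2}I_0(\sqrt{zz'}),\\
n(z,z')=\langle\kappa_z^\perp,\kappa_{z'}^\perp\rangle=G(z,z')-g(z)g(z').
\end{gathered}
\label{gram}
\end{equation}

Let $T$ be real and put $c=\langle u_0,\tau\rangle$. Eq.~(\ref{bessel}) and $\|\tau\|^2\le\eta$ imply
\begin{equation}
c\ge c_-\equiv1-\sqrt\epsilon ,\qquad \|\tau^\perp\|\le d\equiv\sqrt{\eta-c_-^2}\ .
\label{cd}
\end{equation}
This is the origin of the effect. A small survival probability requires a large component along $u_0$, and this component makes $F$ fall with $z$. The soft cross section leaves too little room for the other components to compensate.

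{\it Result 3. For every real admissible profile, $F$ is strictly decreasing on $0\le z\le z_*$ provided that}
\begin{equation}
\frac{(1-\sqrt\epsilon)^2}{\eta}>\psi(z_*),\qquad
\psi(z)=1-\frac{64}{81}\,\frac{e^{z/3}}{I_0(z)+I_1(z)}\ .
\label{mono}
\end{equation}

Indeed, differentiating $G$ in both arguments gives $\|\partial_z\kappa_z\|^2=\frac14e^z[I_0(z)+I_1(z)]$, so that $\psi=1-g'^2/\|\partial_z\kappa_z\|^2$. From (\ref{F}) and (\ref{cd}),
\[
F'(z)\le-c_-\,g'(z)+d\,\sqrt{\|\partial_z\kappa_z\|^2-g'(z)^2}\ ,
\]
and the right side is negative exactly when $c_-^2/\eta>\psi(z)$. Finally $\psi$ is increasing, because $I_1\le zI_0/2$ gives $[\ln(I_0+I_1)]'=1-I_1/[z(I_0+I_1)]\ge\frac12>\frac13$.

For the values (\ref{ref}), the left side of (\ref{mono}) is $0.390$ and $0.376$, and both exceed $\psi(3/4)=0.344$. Also $F(0)\ge1-\sqrt{\eta/2}>0$. The factor $|F|^2$ therefore falls until it vanishes or $z$ reaches $3/4$, opposite to Result 1. Since $\psi(0)=17/81$, the slope $F'(0)$ stays negative up to $\sigma=65$~mb at the Tevatron and $89$~mb at the LHC.

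We next bound the size of the fall. For $\eta>1/4$, define $c_+=1-\frac12e^{1/2-2\eta}$ and
\begin{equation}
\begin{aligned}
h(\gamma)&=\big[n(z,z)-2\gamma\,n(z,z')+\gamma^2n(z',z')\big]^{1/2},\\
D_-&=\gamma-1+c_-\,[g(z)-\gamma g(z')]-d\,h(\gamma),\\
D_+&=\gamma+1-c_+\,[g(z)+\gamma g(z')]-d\,h(-\gamma).
\end{aligned}
\label{D}
\end{equation}

{\it Result 4. Let $z\ge z'$ and $0<\gamma\le1$. If $D_-\ge0$ and $D_+\ge0$, every absorptive profile gives $|F(z)|\le\gamma F(z')$. At fixed $p_1,p_2$, the cross sections at the two corresponding angles have a ratio $R\le\gamma^2$.}

We first show that $c\le c_+$. With $x=b^2/4B$ one has $w\,d^2{\bf b}=2e^{-2x}dx$, $c=\int dx\,2e^{-2x}T$ and $\int dx\,T^2\le\eta$. Put $X=\eta-\frac14$, and split $2e^{-2x}$ into $2e^{-2\max(x,X)}$ and a non-negative remainder. The first piece has norm $2e^{-2X}\sqrt\eta$, and the remainder has integral $1-(1+2X)e^{-2X}$. Using Cauchy--Schwarz on the first and $T\le1$ on the second,
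\[
c\le2\eta e^{-2X}+1-(1+2X)e^{-2X}=c_+ .
\]
Now insert $\tau=cu_0+\tau^\perp$ in (\ref{F}). Since $g(z)\mp\gamma g(z')\ge0$ and $\|\kappa_z^\perp\mp\gamma\kappa_{z'}^\perp\|=h(\pm\gamma)$, we obtain
\begin{equation}
\gamma F(z')-F(z)\ge D_- ,\qquad \gamma F(z')+F(z)\ge D_+ ,
\label{two}
\end{equation}
which proves the result.

Table 1 lists suitable values of $\gamma$. At the Tevatron the bound for $(z,z')=(3/4,0)$ is $R\le0.66$, and it cannot be lowered much. In impact parameter space, Eq.~(\ref{F}) reads $F(z)=1-e^z\int dx\,e^{-x}J_0(2\sqrt{xz})\,T$. The gray disc with $T=0.695$ for $x<2.48$ has $\int dx\,T^2=1.198$ and survival probability $0.099$. It gives $F(0)=0.363$ and $F(3/4)=0.270$, hence $R=0.55$.

For an arbitrary phase we keep both terms of (\ref{bessel}) and complete the square as in Result 2. Let $E\tau=(\langle u_0,\tau\rangle,\langle u_1,\tau\rangle)$ and ${\bf e}=(1,0)$, and for $\lambda>0$ set
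\[
K=(EE^\dagger+1/\lambda)^{-1},\qquad
EE^\dagger=\begin{pmatrix}1&1/2\\ 1/2&1/2\end{pmatrix},\qquad
{\bf g}(z)=E\kappa_z=g(z)\Big(1,\ \frac13+\frac{2z}9\Big).
\]
With $\tau_\lambda=E^\dagger K{\bf e}$ and $Q=1+\lambda E^\dagger E$, we have
\[
\langle\tau-\tau_\lambda,Q(\tau-\tau_\lambda)\rangle
=\|\tau\|^2+\lambda|{\bf e}-E\tau|^2-{\bf e}\cdot K{\bf e}
\le\eta+\lambda\epsilon-{\bf e}\cdot K{\bf e}\equiv\delta^2 .
\]
Since $Q^{-1}=1-E^\dagger KE$, the complex ratio $\gamma=F(z)/F(0)$ obeys
\begin{equation}
|F_\lambda(z)-\gamma F_\lambda(0)|^2\le\delta^2\big[M(z,z)-2M(z,0)\,{\rm Re}\,\gamma+M(0,0)|\gamma|^2\big],
\label{cplx}
\end{equation}
where $F_\lambda(z)=1-{\bf g}(z)\cdot K{\bf e}$ and $M(z,z')=G(z,z')-{\bf g}(z)\cdot K{\bf g}(z')$. For the values (\ref{ref}) this becomes
\[
\begin{aligned}
0.0494\,|\gamma|^2-0.0001\,{\rm Re}\,\gamma&\le0.0366
&&\mbox{(Tevatron, $z=1/2$, $\lambda=8$)},\\
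0.0373\,|\gamma|^2-0.0093\,{\rm Re}\,\gamma&\le0.0205
&&\mbox{(LHC, $z=3/8$, $\lambda=10$)}.
\end{aligned}
\]
Hence $R\le0.75$ and $R\le0.77$, respectively, for every admissible profile.

Models which give each diffractive eigenstate its own form factor \cite{hkr} are not of the form (\ref{amp}). For them we can still prove the sign of the effect. Suppose that ${\cal A}$ is the Fourier transform of a finite sum
\[
\nu({\bf b}_1,{\bf b}_2)=\sum_{i,k}\tilde f_i(b_1)\,\tilde f_k(b_2)\,S_{ik}(|{\bf b}_1-{\bf b}_2|).
\]
We assume that the $\tilde f_i$ are positive with finite fourth moments, and that the $S_{ik}\in[0,1]$ are non-decreasing and not all constant. Expanding the exponential, with averages taken with the weight $\nu$,
\[
\frac{W({\bf p}_1,{\bf p}_2)}{W(0,0)}=1-\tfrac12\big(p_1^2\langle b_1^2\rangle+p_2^2\langle b_2^2\rangle\big)
-\langle{\bf b}_1\cdot{\bf b}_2\rangle\,p_1p_2\cos\Delta\Phi+O(p^4).
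\]
Of the two points $({\bf b}_1,\pm{\bf b}_2)$, the one with negative scalar product has the larger separation. Its weight is at least as large, and strictly larger on a set of positive measure. Thus $\langle{\bf b}_1\cdot{\bf b}_2\rangle<0$, and opposite/same is below one at small enough $|t_1|=|t_2|$.

\vspace{0.5cm}

{\bf 5. Proposed measurement}

We propose to sort double-tagged events by the variable $z$ of Eq.~(\ref{z}), and to compare a {\it near} window, $z\le0.10$, with a {\it far} window, $0.65\le z\le0.75$. For $|t_1|=|t_2|=0.125$~GeV$^2$ these are $\Delta\Phi<43^\circ$ and $\Delta\Phi>137^\circ$, almost the same side and opposite side regions of Ref.~\cite{kpr}. For $|t_1|=|t_2|=0.6$~GeV$^2$ they are $\Delta\Phi<19^\circ$ and $50^\circ<\Delta\Phi<54^\circ$.

The far window has to move with $t$, because the ratio rises again beyond the dip \cite{kmr02}. For example, $T=e^{-b^2/6B}$ has $\|\tau\|^2=3/4$ and survival probability $1/10$, so it is absorptive for the Tevatron values. It gives $F=1-\frac35e^{2z/5}$. Its opposite/same ratio equals $1$ at $|t|=0.35$~GeV$^2$ and is about $6$ at $0.5$~GeV$^2$. At large $|t|$ this ratio alone does not separate the two classes.

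The bounds extend to the full windows. In Table 1 we check $D_-\ge0$ at $(z,z')=(0.65,0.10)$ and $D_+\ge0$ at $(0.75,0.10)$. For any $z$ in the far window and $z'$ in the near one, Result 3 and Eq.~(\ref{two}) then give
\[
-\gamma F(z')\le-\gamma F(0.10)\le F(0.75)\le F(z)\le F(0.65)\le\gamma F(0.10)\le\gamma F(z').
\]
Every absorptive profile thus has $R\le0.74$ at the Tevatron and $R\le0.60$ at the LHC, for each such pair of angles.

At each $p_1,p_2$ for which both windows are accessible, take one $\Delta\Phi$ interval in each, with equal length and equal, uniform acceptance. Count the events in them and form the asymmetry $(N_{near}-N_{far})/N$, where $N=N_{near}+N_{far}$. Its expectation is at most zero in class (a). For an absorptive Pomeron model it is at least $(1-\gamma^2)/(1+\gamma^2)$, which exceeds $0.149$ at the Tevatron and $0.25$ at the LHC. Its statistical error is at most $1/\sqrt N$. The two classes are therefore at least five standard deviations apart with $N=1200$ and $N=400$ selected events, respectively, before backgrounds and resolution are included.

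To test class (b), one weights the events by $e^{B(p_1^2+p_2^2)}$ and compares the mean densities in the two windows at fixed ${\bf p}_1+{\bf p}_2$. The far/near ratio is at least one by Result 1. In a Pomeron model the weighted density is proportional to $|F(z)|^2$, so the same upper bounds apply.

\vspace{0.5cm}

{\bf 6. Conclusion}

The azimuthal test of Ref.~\cite{kpr} can be made without choosing a survival model. Given the proton vertices, the survival probability and one soft cross section determine the allowed range of each azimuthal ratio through Eq.~(\ref{exact}). For the Tevatron and LHC reference values, and at the angles of Table 1, this range lies below one, while the probabilistic models of Section 3 give at least one.

A falling distribution would exclude all of class (a), whatever its rule for color reconnection. A ratio above our bounds, with $\sigma$ and $\epsilon$ established, could not be repaired by another profile in the corresponding Pomeron class.

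The numerical bounds concern Eq.~(\ref{amp}) with exponential vertices. For eigenstate-dependent form factors we have proved only the sign at small $|t|$. Spin flip, a central vertex depending on the Pomeron transverse momenta, and rescattering of intermediate partons lie outside Eq.~(\ref{amp}) and are not covered.

\begin{table}
\begin{center}
\begin{tabular}{|c|c|c|c||c|c|c||c|} \hline
$(\eta,\epsilon)$ & profile & $z$ & $z'$ & $\gamma$ & $D_-$ & $D_+$ & $R\le$ \\
\hline\hline
Tevatron $(1.2,\,0.10)$ & absorptive & 0.75 & 0 & 0.81 & 0.002 & 0.139 & 0.66 \\
 & absorptive & far & near & 0.86 & 0.003 & 0.124 & 0.74 \\
 & any phase & 0.50 & 0 & & & & 0.75 \\ \hline
LHC $(1.7,\,0.04)$ & absorptive & 0.75 & 0 & 0.70 & 0.002 & 0.016 & 0.49 \\
 & absorptive & far & near & 0.77 & 0.003 & 0.003 & 0.60 \\
 & any phase & 0.375 & 0 & & & & 0.77 \\ \hline
Tevatron $(1.5,\,0.10)$ & absorptive & 0.65 & 0 & 0.92 & 0.002 & 0.090 & 0.85 \\
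LHC $(2.0,\,0.04)$ & absorptive & 0.65 & 0 & 0.83 & 0.002 & 0.003 & 0.69 \\
\hline
\end{tabular}
\end{center}
\caption{{\it Upper bounds on $R=|F(z)/F(z')|^2$ in Pomeron models.} Probabilistic models give $R\ge1$. The absorptive rows follow from Eq.~(\ref{D}) and the others from Eq.~(\ref{cplx}); the windows are defined in Section 5. The last two rows allow for larger dissociation. The values needed from Eq.~(\ref{gram}) are $n(z,z)=0.05556$, $0.04613$, $0.00432$, $0.00454$ for $z=0$, $0.10$, $0.65$, $0.75$, and $n(0.65,0)=0.00651$, $n(0.75,0)=-0.00527$, $n(0.65,0.10)=0.00660$, $n(0.75,0.10)=-0.00408$.}
\end{table}

\begin{thebibliography}{99}
\bibitem{cdf} CDF Collaboration, Phys. Rev. Lett. {\bf 84} (2000) 5043.
\bibitem{is} G. Ingelman, P.E. Schlein, Phys. Lett. B {\bf 152} (1985) 256.
\bibitem{bj} J.D. Bjorken, Phys. Rev. D {\bf 47} (1993) 101.
\bibitem{kmr00} V.A. Khoze, A.D. Martin, M.G. Ryskin, Eur. Phys. J. C {\bf 18} (2000) 167, hep-ph/0007359.
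\bibitem{sci} A. Edin, G. Ingelman, J. Rathsman, Phys. Lett. B {\bf 366} (1996) 371; R. Enberg, G. Ingelman, N. T\^{\i}mneanu, hep-ph/0106246.
\bibitem{kpr} A. Kup\v{c}o, R. Peschanski, C. Royon, {\it Decisive test for the Pomeron at Tevatron}, hep-ph/0407222.
\bibitem{kmr02} V.A. Khoze, A.D. Martin, M.G. Ryskin, {\it Physics with tagged forward protons at the LHC}, hep-ph/0203122.
\bibitem{fhsw} L. Frankfurt, C.E. Hyde-Wright, M. Strikman, C. Weiss, Phys. Rev. D {\bf 75} (2007) 054009, hep-ph/0608271.
\bibitem{hkr} L.A. Harland-Lang, V.A. Khoze, M.G. Ryskin, arXiv:1312.4553.
\bibitem{cms} CMS and TOTEM Collaborations, Phys. Rev. D {\bf 109} (2024) 112013, arXiv:2401.14494.
\bibitem{mm} S.W. MacDowell, A. Martin, Phys. Rev. {\bf 135} (1964) B960; M.B. Einhorn, R. Blankenbecler, Ann. Phys. {\bf 67} (1971) 480.
\bibitem{gw} M.L. Good, W.D. Walker, Phys. Rev. {\bf 120} (1960) 1857.
\bibitem{h1} H1 Collaboration, Eur. Phys. J. C {\bf 48} (2006) 749, hep-ex/0606003.
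\bibitem{el} CDF Collaboration, Phys. Rev. D {\bf 50} (1994) 5518 (1.8 TeV); TOTEM Collaboration, Eur. Phys. J. C {\bf 79} (2019) 103 (13 TeV).
\bibitem{low} TOTEM Collaboration, EPL {\bf 101} (2013) 21003; P. Grafstr\"om, R. Staszewski, Eur. Phys. J. C (2025), doi:10.1140/epjc/s10052-025-14602-2.
\bibitem{rs} C.O. Rasmussen, T. Sj\"ostrand, {\it Hard diffraction with dynamic gap survival}, arXiv:1512.05525.
\end{thebibliography}

\end{document}
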